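\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ }{\hfill$\Box$\medskip}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\la}{\lambda^{(\alpha)}}
\newcommand{\ca}{c^{(\alpha)}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}

\title{Analytic extremal problems for hereditary properties:\\
the leading term and the transition at $\alpha=1$\thanks{\textbf{AMS MSC:}
05C65; 05C35; 05C50. \textbf{Keywords:} \textit{uniform hypergraphs; hereditary
property; $\alpha$-spectral radius; Tur\'{a}n density; blow-ups.}}}
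\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a hereditary property $\PP$ of $r$-uniform graphs, let $\la(\PP,n)$ be the
largest $\alpha$-spectral radius of a member of $\PP$ of order $n$. Nikiforov
proved that for every fixed $\alpha>1$,
\[
\la(\PP,n)=(\pi(\PP)+o(1))\,n^{r-r/\alpha},
\]
where $\pi(\PP)$ is the Tur\'{a}n density. This gives no order of magnitude
when $\pi(\PP)=0$, and it may fail when $\alpha$ tends to $1$. We prove that
every hereditary property satisfies
\[
\la(\PP,n)=(1+o(1))\max\bigl\{\Lambda(\PP,n^{1-1/\alpha}),\
\ca(\PP)\,n^{j-j/\alpha}\bigr\},
\]
where the integer $j$, the function $\Lambda$ and the constant $\ca$ are
determined by the blow-ups that occur in $\PP$. The formula is uniform on
compact subsets of an interval $[1,\alpha^{\ast})$, and $\alpha^{\ast}>1$ is
best possible for every $\PP$. If $\pi(\PP)>0$, it is uniform in all
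$\alpha\geq1$.

In particular, if $\pi(\PP)>0$, then Nikiforov's formula holds whenever
$(\alpha-1)\log n\geq\log(1/\pi(\PP))$, and this constant is sharp. For
$2$-graphs the function $\Lambda$ is found explicitly.
\end{abstract}

\section{Introduction and main results}

Let $r\geq2$ and let $G$ be an $r$-uniform graph, or $r$-graph. For a real
vector $\bx$ indexed by $V(G)$ and for $\alpha\geq1$, put
\[
P_G(\bx)=r!\sum_{e\in E(G)}\ \prod_{i\in e}x_i,\qquad
\la(G)=\max_{\|\bx\|_\alpha=1}P_G(\bx).
\]
The value $\lambda^{(1)}(G)$ is the Lagrangian of $G$, and $\lambda^{(r)}(G)$
is its largest eigenvalue. We consider the following question:\medskip

\emph{What is the asymptotic value of the maximum $\la(\PP,n)$ of $\la(G)$ over
the graphs of order $n$ in a hereditary property $\PP$?}\medskip

The central theorem of Nikiforov \cite{Nik13} states that for every fixed
$\alpha>1$,
\begin{equation}
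\la(\PP,n)=(\pi(\PP)+o(1))\,n^{r-r/\alpha}, \label{nik}
\end{equation}
where $\pi(\PP)$ is the Tur\'{a}n density of $\PP$. This answers the question
under two restrictions. First, $\pi(\PP)$ must be positive, for otherwise
(\ref{nik}) is only an upper bound. Second, $\alpha$ must stay away from $1$,
since the limit $\lambda^{(1)}(\PP)$ of $\lambda^{(1)}(\PP,n)$ can exceed
$\pi(\PP)$. Our main result is an asymptotic formula that applies to every
hereditary property and is uniform in $\alpha$ down to $\alpha=1$.

\subsection{Background}

The link between Lagrangians and extremal problems was found by Motzkin and
Straus \cite{MoSt65}. For hypergraphs it was developed by Brown and Simonovits
\cite{BrSi84} and by Sidorenko \cite{Sid87}, who approximated Tur\'{a}n
densities by blow-ups of finite graphs. Keevash, Lenz and Mubayi \cite{KLM14}
introduced $\la(G)$ and solved several concrete problems for it, including the
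one for $t$-intersecting families, where the density is zero. Formula
(\ref{nik}) is developed further in \cite{Nik14a}, is made explicit for
$2$-graphs in \cite{Nik14b}, and has been extended from edges to copies of a
fixed graph by Zheng, Li and Su \cite{ZLS25}. These limit theorems concern
fixed $\alpha$.

For $r=\alpha=2$ there are general results on properties of density zero.
Byrne, Desai and Tait \cite{BDT24} treat forbidden subgraphs with linear
Tur\'{a}n number. Cai, Zeng and Zhang \cite{CZZ26} bound the spectral radius
under hereditary power bounds on the number of edges, and find a transition at
the exponent $3/2$. A related transition for sums of powers of degrees in
hypergraphs is due to Gao, Liu, Ma and Pikhurko \cite{GLMP24}. We know of no
earlier result giving the leading term for an arbitrary hereditary property of
density zero, or describing the passage from $\lambda^{(1)}(\PP)$ to
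$\pi(\PP)$.

\subsection{The basics}

A property is \textbf{hereditary} if it is closed under isomorphisms and
induced subgraphs. We write $\PP_n$ for its members of order $n$, and
$ex(\PP,n)$ for their maximum number of edges. By \cite{KNS64}, the ratio
$ex(\PP,n)/\binom nr$ is nonincreasing; its limit is $\pi(\PP)$. We always
assume that $ex(\PP,n)>0$ for all $n\geq r$, as otherwise $\la(\PP,n)=0$ for
all large $n$. Subgraphs need not be induced, logarithms are natural, and all
vectors below are nonnegative.

A \textbf{template} is a pair $(H,U)$, where $H$ is an $r$-graph and $U$ is a
proper subset of $V(H)$. The vertices in $U$ are \textbf{roots}, and the others
are \textbf{free}. The $N$\textbf{-blow-up} of $(H,U)$ is obtained by replacing
each free vertex with $N$ copies, keeping the roots single, and replacing each
edge with the corresponding complete $r$-partite graph. A template is
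\textbf{admissible} for $\PP$ if, for every $N$, its $N$-blow-up is a subgraph
of a member of $\PP$.

The \textbf{rank} $j=j(\PP)$ is the largest number of free vertices in an edge
of an admissible template. Equivalently, $j$ is the largest integer such that
the members of $\PP$ contain complete $r$-partite graphs with $r-j$ classes of
size $1$ and $j$ arbitrarily large classes. An admissible template is
\textbf{pure} if each of its edges has exactly $j$ free vertices.

We shall use the following theorem of Erd\H{o}s \cite{Erd64}: \emph{a $k$-graph
of order $m$ containing no complete $k$-partite graph with classes of size $N$
has $O(m^{k-1/N^{k-1}})$ edges.} It shows, in particular, that $\pi(\PP)>0$ if
and only if $j=r$.

A vector on a template is written as $(\bu,\by)$, where $\bu$ is indexed by the
roots and $\by$ by the free vertices. For $T\geq1$ and $\alpha\geq1$, define
\begin{align*}
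\Lambda(\PP,T)&=\sup\bigl\{P_H(\bu,T\by):\ (H,U)\text{ is admissible},\
\|\bu\|_1+\|\by\|_1\leq1\bigr\},\\
\ca(\PP)&=\sup\bigl\{P_H(\bu,\by):\ (H,U)\text{ is pure},\
\|\bu\|_\alpha^\alpha+\|\by\|_1^\alpha\leq1\bigr\}.
\end{align*}

The range of our formula is determined by edge counts of Zarankiewicz type. Let
$\ba=(a_1,\ldots,a_r)$ consist of integers $1\leq a_1\leq\cdots\leq a_r$. Write
$z(\ba)$ for the maximum number of edges $\{i_1<\cdots<i_r\}$ with
$i_1\leq a_1,\ldots,i_r\leq a_r$ in a member of $\PP$ whose vertices are
positive integers. Let $\alpha^\ast(\PP)$ be the supremum of those
$\alpha\geq1$ for which there is a constant $C$ such that
\begin{equation}
z(\ba)\leq C\,(a_1\cdots a_r)^{1/\alpha}\,a_r^{\,j-j/\alpha}
\quad\text{for all }\ba. \label{zar}
\end{equation}
Since $z(\ba)\leq a_1\cdots a_r$, taking geometric means shows that (\ref{zar})
holds for every $\alpha\in[1,\alpha^\ast(\PP))$.

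\begin{proposition}
\label{prange}Let $\PP$ be a hereditary property of $r$-graphs of rank $j$.

(i) We always have $\alpha^\ast(\PP)>1$.

(ii) If $ex(\PP,n)=O(n^j)$, in particular if $\pi(\PP)>0$, then
$\alpha^\ast(\PP)=\infty$.

(iii) If $j=r-1$ and $\rho=\limsup\log ex(\PP,n)/\log n$, then
$\alpha^\ast(\PP)=1/(\rho-r+1)$, where $1/0=\infty$.
\end{proposition}

\subsection{The asymptotic formula}

\begin{theorem}
\label{main}Let $\PP$ be a hereditary property of $r$-graphs of rank $j$, and
let $1\leq\alpha_1<\alpha^\ast(\PP)$. Then, uniformly in
$\alpha\in[1,\alpha_1]$,
\begin{equation}
\la(\PP,n)=(1+o(1))\max\bigl\{\Lambda(\PP,n^{1-1/\alpha}),\
\ca(\PP)\,n^{j-j/\alpha}\bigr\}. \label{form}
\end{equation}
If $\pi(\PP)>0$, then $\ca(\PP)=\pi(\PP)$ for all $\alpha$, and, uniformly in
$\alpha\in[1,\infty)$,
\begin{equation}
\la(\PP,n)=(1+o(1))\,\Lambda(\PP,n^{1-1/\alpha}). \label{dense}
\end{equation}
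\end{theorem}

For $\alpha=1$ this says that $\lambda^{(1)}(\PP)=\Lambda(\PP,1)$. For fixed
$\alpha>1$ it gives the leading term, and its range cannot be extended.

\begin{corollary}
\label{fixed}Let $\PP$ be a hereditary property of $r$-graphs of rank $j$. If
$1<\alpha<\alpha^\ast(\PP)$, then
\[
\lim_{n\rightarrow\infty}\la(\PP,n)\,n^{j/\alpha-j}=\ca(\PP),
\qquad 0<\ca(\PP)<\infty.
\]
If $\alpha>\alpha^\ast(\PP)$, then the sequence $\la(\PP,n)\,n^{j/\alpha-j}$ is
unbounded.
\end{corollary}

The case $j=r$ is (\ref{nik}) for positive density. If $j<r$, the corollary
replaces the bound $o(n^{r-r/\alpha})$ by an asymptotic equality for
$\alpha<\alpha^\ast(\PP)$. It also implies (\ref{nik}) for all larger $\alpha$,
because $\la(G)\,v(G)^{r/\alpha}$ is nonincreasing in $\alpha$ by the power
mean inequality. We shall see below that the formula can fail at
$\alpha=\alpha^\ast(\PP)$.

\subsection{The range of the equivalence of $\la$ and $\pi$}

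Next we determine exactly how fast $\alpha$ may tend to $1$ in (\ref{nik}).
As in \cite{Nik13}, call $\PP$ \textbf{flat} if
$\lambda^{(1)}(\PP)=\pi(\PP)$.

\begin{theorem}
\label{window}Let $\PP$ be a hereditary property of $r$-graphs with
$\pi(\PP)>0$. There is a number $\tau(\PP)\in[1,1/\pi(\PP)]$ such that
(\ref{nik}) holds for a sequence $\alpha=\alpha_n\geq1$ if and only if
\[
\liminf_{n\rightarrow\infty}\,(\alpha_n-1)\log n\geq\log\tau(\PP).
\]
Moreover, $\tau(\PP)=1$ if and only if $\PP$ is flat. There is a hereditary
property $\PP^+$ with $\pi(\PP^+)=\pi(\PP)$ and $\tau(\PP^+)=1/\pi(\PP)$.
\end{theorem}

We also give a form of (\ref{nik}) that is valid for every $n$ and contains no
unspecified error term.

\begin{theorem}
\label{finite}Let $0<d<1$, and let $1\leq k\leq n$ be integers. Suppose that a
hereditary property $\PP$ of $r$-graphs satisfies
\begin{equation}
ex(\PP,m)\leq d\binom mr+(1-d)\,k\binom m{r-1}\quad\text{for all }m\leq n.
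\label{hyp}
\end{equation}
Then for every $\alpha>1$,
\begin{equation}
\la(\PP,n)\leq d\Bigl(n+k\bigl(d^{-\alpha/(\alpha-1)}-1\bigr)\Bigr)^{r-r/\alpha}.
\label{fin}
\end{equation}
If some hereditary property $\mathcal{Q}$ has
$ex(\mathcal{Q},m)=d\binom mr+O(m^{r-1})$, then for no $\alpha>1$ can the
coefficient of $k$ in (\ref{fin}) be lowered.
\end{theorem}

\subsection{Explicit formulas}

For $2$-graphs, $\Lambda$ depends on finitely many integers. If $\PP$ contains
all complete graphs, then $\Lambda(\PP,T)=T^2$, so suppose it does not. For
$b\geq0$, let $\omega_b$ be the largest $a\geq0$ with the following property:
for every $N$, the join of $K_a$ with the complete $b$-partite graph with
classes of size $N$ is a subgraph of a member of $\PP$ of order at least $N$.
Such an $a$ exists precisely when $0\leq b\leq q$, for some $q\geq1$.

For $a,b\geq1$ write $A=1-1/a$ and $B=1-1/b$. Set $\varphi_{a,0}(T)=A$,
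$\varphi_{0,b}(T)=BT^2$, and
\[
\varphi_{a,b}(T)=
\begin{cases}
\dfrac{(1-AB)\,T^2}{2T-A-BT^2}, & \text{if }BT<1,\\[2mm]
BT^2, & \text{if }BT\geq1.
\end{cases}
\]

\begin{theorem}
\label{graphs}If $\PP$ is a hereditary property of $2$-graphs that does not
contain all complete graphs, then
\[
\Lambda(\PP,T)=\max_{0\leq b\leq q}\varphi_{\omega_b,b}(T).
\]
If $\PP$ has rank $1$, then $\ca(\PP)=2^{1-2/\alpha}s^{1-1/\alpha}$, where $s$
is the largest integer such that every $K_{s,N}$ is a subgraph of a member of
$\PP$.
\end{theorem}

For example, the graphs with no cycle of length $2\ell+1$ have $q=2$,
$\omega_0=2\ell$, $\omega_1=\ell$ and $\omega_2=0$. Hence, with
$T=n^{1-1/\alpha}$ and uniformly in $\alpha\geq1$,
\[
\la(\PP,n)=(1+o(1))\max\Bigl\{1-\frac1{2\ell},\ \frac{T^2}{2T-1+1/\ell},\
\frac{T^2}2\Bigr\},
\]
and $\tau(\PP)=(3\ell-1)/(2\ell)$. The three terms come from a clique, a
complete split graph and a complete bipartite graph.

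For the graphs with no $K_{2,3}$, F\"{u}redi \cite{Fur96} proved that
$ex(\PP,n)=(2^{-1/2}+o(1))n^{3/2}$. Here $j=1$, $\alpha^\ast(\PP)=2$ and
$c^{(2)}(\PP)=1$, whereas
$\lambda^{(2)}(\PP,n)\geq2ex(\PP,n)/n=(\sqrt2+o(1))\sqrt n$. So the endpoint
cannot be included in Corollary \ref{fixed}.

Our last example holds for every $r$, although the order of magnitude of the
corresponding Tur\'{a}n number is unknown in general.

\begin{corollary}
\label{box}Let $s\geq2$, and let $\PP$ consist of the $r$-graphs containing no
complete $r$-partite graph with classes of size $s$. If
$1<\alpha<s^{r-1}/(s^{r-1}-1)$, then
\[
\la(\PP,n)=(1+o(1))\,r\Bigl(\frac{(r-1)^{r-1}}{r^r}\Bigr)^{1/\alpha}
\bigl((s-1)\,n^{r-1}\bigr)^{1-1/\alpha}.
\]
\end{corollary}

Section \ref{temp} collects simple facts about templates, and Section \ref{lem}
contains the lemmas needed for the upper bound. The statements above are proved
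in Section \ref{pf}, and Section \ref{CR} describes what remains open.

\section{\label{temp}Some properties of templates}

From now on $\PP$ is fixed, and we omit it from $\pi$, $\alpha^\ast$, $\Lambda$
and $\ca$. Whenever $n$ and $\alpha$ are given, we put
\[
\kappa=1-1/\alpha,\qquad T=n^\kappa,
\]
and $\kappa_1,\kappa_2$ correspond in the same way to $\alpha_1,\alpha_2$. We
write $\bx^e=\prod_{i\in e}x_i$ and $(m)_s=m(m-1)\cdots(m-s+1)$. The letter $C$
denotes constants that do not depend on $n$ and may change from line to line.
Note that $P_G(\bx)\leq\|\bx\|_1^r$, and that deleting edges from an admissible
template leaves it admissible.

\begin{proposition}
\label{elem}For all $\alpha\geq1$ and $T\geq1$,
\begin{equation}
r!\,r^{-r}\leq c^{(1)}\leq\ca,\qquad
c^{(1)}T^j\leq\Lambda(T)\leq c^{(1)}T^j+T^{j-1}. \label{el1}
\end{equation}
Also, every admissible template satisfies
\begin{equation}
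P_H(\mathbf{0},\by)\leq\pi\|\by\|_1^r. \label{el2}
\end{equation}
\end{proposition}

\begin{proof}
A single edge with $j$ free vertices, together with an isolated free vertex, is
a pure template. Giving weight $1/r$ to the vertices of the edge, we get
$c^{(1)}\geq r!\,r^{-r}$. The condition $\|\bu\|_1+\|\by\|_1\leq1$ implies
$\|\bu\|_\alpha^\alpha+\|\by\|_1^\alpha\leq1$, so $c^{(1)}\leq\ca$. Pure
templates give the lower bound on $\Lambda(T)$. In any admissible template, the
edges with $j$ free vertices contribute at most $c^{(1)}T^j$, and the others at
most $T^{j-1}$.

To prove (\ref{el2}), let $\|\by\|_1=1$, delete the roots, and replace each
free vertex $w$ with $\lfloor ny_w\rfloor$ copies. The resulting graph is a
subgraph of a member of $\PP_n$, and has $(P_H(\mathbf{0},\by)+o(1))n^r/r!$
edges.
\end{proof}

\begin{proposition}
\label{constr}Let $(H,U)$ be an admissible template of order $h\leq n$, and let
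$\|\bu\|_\alpha^\alpha+\|\by\|_1^\alpha\leq1$. Then
\[
\la(\PP,n)\geq P_H(\bu,T\by)-C_hT^j/n,
\]
where $C_h$ depends only on $h$ and $r$.
\end{proposition}

\begin{proof}
Put $\mu=\|\by\|_1$. Replace each free vertex $w$ with
$\lfloor(n-|U|)y_w/\mu\rfloor$ copies, or with none if $\mu=0$. This graph has
at most $n$ vertices and lies in the $n$-blow-up of $(H,U)$, which has at least
$n$ vertices. As $\PP$ is hereditary, the graph is a subgraph of a member of
$\PP_n$.

Give the roots the weights $\bu$, and give every copy of a free vertex the
weight $\mu n^{-1/\alpha}$. The resulting vector has $l^\alpha$ norm at most
$1$. The copies of $w$ have total weight $Ty'_w$, where
$y_w-h/n\leq y'_w\leq y_w$. Thus $\la(\PP,n)\geq P_H(\bu,T\by')$. The claim
follows, since the entries of $\bu$ and $\by$ are at most $1$ and every edge has
at most $j$ free vertices.
\end{proof}

\section{\label{lem}Three lemmas about weighted members of $\PP$}

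The first lemma says that if a few vertices are fixed and a few more are
sampled from a well spread distribution, then the result is almost always an
admissible template. Its proof is a rooted, weighted form of the blow-up
argument of Erd\H{o}s \cite{Erd64}; see also \cite{BrSi84} and \cite{ErSi83}.

\begin{lemma}
\label{sample}For all integers $k,m\geq1$ and every $\delta>0$ there is
$\eta>0$ with the following property. Let $G\in\PP$, let $U$ be a set of $k$
vertices of $G$, and let $W$ be a set of $m$ new vertices. Map $U$ to itself
identically, and map the vertices of $W$ independently into
$V(G)\setminus U$, according to a distribution whose point probabilities are at
most $\eta$. Let $H$ be the $r$-graph on $U\cup W$ whose edges are the $r$-sets
mapped onto edges of $G$. Then $(H,U)$ is admissible with probability at least
$1-\delta$.
\end{lemma}

\begin{proof}
Identify $U$ with $\{1,\ldots,k\}$. There are finitely many $r$-graphs on
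$U\cup W$. Let $H_0$ be one for which $(H_0,U)$ is not admissible, and choose
$N$ so that no member of $\PP$ contains its $N$-blow-up. Let $p$ be the
probability that $H=H_0$.

For each $w\in W$, take $N$ independent samples instead of one. Applying
Jensen's inequality once for each $w$, we find that with probability at least
$p^{N^m}$, all $N^m$ ways of selecting one sample for each $w$ produce $H_0$.
In this event two of the $mN$ samples coincide, since otherwise $G$ contains
the $N$-blow-up of $(H_0,U)$. Hence $p^{N^m}\leq(mN)^2\eta$. It remains to sum
over $H_0$ and take $\eta$ small.
\end{proof}

We also need a second kind of sampling. Let $\bp\in[0,1]^{V(G)}$, and let $R$
contain each vertex $i$ independently with probability $p_i$. Then
\begin{equation}
\sum_{e\in E(G)}\bp^e=\E\,e(G[R]),\qquad
\E\,(|R|)_s\leq\|\bp\|_1^s\quad(s\geq1). \label{rand}
\end{equation}
This standard device has been applied to the Perron vector of a $2$-graph by
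Liu \cite{Liu26}. The \textbf{link} of a set $f\subset V(G)$ consists of the
sets $e\setminus f$, where $f\subset e\in E(G)$.

\begin{lemma}
\label{link}Suppose that $j<r$. There are $\gamma\in(0,1]$ and $C$ such that:

(i) If $G\in\PP$, if $L$ is the link of a set of $r-j-1$ vertices of $G$, and
if $\|\bv\|_1\leq1$ and $\|\bv\|_\infty\leq\eta\leq1$, then
$\sum_{g\in L}\bv^g\leq C\eta^\gamma$;

(ii) $z(\ba)\leq Ca_1\cdots a_r\,a_{r-j}^{-\gamma}$ for all $\ba$.

\noindent If $j=r-1$, one can take any $\gamma\in(0,1]$ for which
$ex(\PP,n)=O(n^{r-\gamma})$.
\end{lemma}

\begin{proof}
By the definition of rank, there is $N=N(\PP)$ such that the $(j+1)$-graph $L$
contains no complete $(j+1)$-partite graph with classes of size $N$. By
Erd\H{o}s's theorem, which is trivial for $1$-graphs, any $m$ vertices span at
most $Cm^{j+1-\gamma}$ edges of $L$, where $\gamma=N^{-j}$. If $j=r-1$, then
$L=G$, and the same holds for any $\gamma$ as in the last sentence of the
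lemma.

Apply (\ref{rand}) to $L$ with $\bp=\bv/\eta$. The bounds on the factorial
moments give $\E|R|^{j+1}\leq C\eta^{-j-1}$. Therefore, by Jensen's inequality,
\[
\sum_{g\in L}\bv^g\leq C\eta^{j+1}\,\E|R|^{j+1-\gamma}\leq C\eta^\gamma.
\]

To prove \emph{(ii)}, take a graph attaining $z(\ba)$, and let $V_l$ be the set
of its vertices not exceeding $a_l$. There are at most $a_1\cdots a_{r-j-1}$
choices for the set $f$ of the first $r-j-1$ vertices of a counted edge. Apply
\emph{(i)} to the link of $f$, with
\[
\bv=\frac1r\sum_{l=r-j}^r\frac{\mathbf{1}_{V_l}}{a_l},\qquad
\eta=\frac1{a_{r-j}}.
\]
Each counted edge beginning with $f$ contributes at least
$r^{-r}/(a_{r-j}\cdots a_r)$ to the sum in \emph{(i)}, and \emph{(ii)} follows.
\end{proof}

The third lemma converts the edge bound (\ref{zar}) into a bound on $\la$. A
plain dyadic decomposition would lose a power of $\log n$; Lemma \ref{link}
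provides the decay that prevents this loss.

\begin{lemma}
\label{order}If $1<\alpha<\alpha^\ast$, then $\la(\PP,n)=O(n^{j\kappa})$.
Conversely, if $\la(\PP,n)=O(n^{j\kappa})$, then $\alpha\leq\alpha^\ast$.
\end{lemma}

\begin{proof}
If $j=r$, the first claim follows from
$\|\bx\|_1\leq n^\kappa\|\bx\|_\alpha$. Let $j<r$, let $G\in\PP_n$, and let
$\|\bx\|_\alpha=1$. Label the vertices so that $x_1\geq\cdots\geq x_n$; then
$x_i\leq i^{-1/\alpha}$. To an edge $\{i_1<\cdots<i_r\}$ assign the tuple $\ba$
in which $a_l$ is the least power of $2$ with $a_l\geq i_l$. We obtain
\[
P_G(\bx)\leq2^rr!\sum_{\ba}F(\ba),\qquad
F(\ba)=z(\ba)\,(a_1\cdots a_r)^{\kappa-1},
\]
where the sum is over powers of $2$ with $1\leq a_1\leq\cdots\leq a_r<2n$.

Put $b=a_{r-j}$. Fix $\alpha_2\in(\alpha,\alpha^\ast)$, and set
$\theta=\kappa/\kappa_2$ and $\sigma=\gamma(1-\theta)/2>0$. Raise the bound
(\ref{zar}) for $\alpha_2$ to the power $\theta$, raise the bound of Lemma
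\ref{link}\emph{(ii)} to the power $1-\theta$, and multiply. This gives
\[
F(\ba)\leq Cn^{j\kappa}\,b^{-2\sigma}.
\]
On the other hand, $z(\ba)\leq a_1\cdots a_r$ gives
\[
F(\ba)\leq n^{j\kappa}\,b^{r}\prod_{l>r-j}(a_l/n)^\kappa.
\]
Choose $\xi\in(0,1)$ with $r\xi-2\sigma(1-\xi)\leq-\sigma$. The geometric mean
of these two bounds, with weights $1-\xi$ and $\xi$, yields
\[
F(\ba)\leq Cn^{j\kappa}\,b^{-\sigma}\prod_{l>r-j}(a_l/n)^{\xi\kappa}.
\]
For each $l>r-j$, the sum over $a_l$ is a bounded geometric series. Given $b$,
there are at most $(1+\log_2b)^r$ choices for $a_1,\ldots,a_{r-j-1}$, and the
sum of $(1+\log_2b)^rb^{-\sigma}$ over the powers of $2$ converges. Hence
$P_G(\bx)\leq Cn^{j\kappa}$.

For the converse, take $G\in\PP$ attaining $z(\ba)$, and define $V_l$ as in the
previous proof. We may assume that $V(G)=V_r$. The vector
$\bx=\sum_la_l^{-1/\alpha}\mathbf{1}_{V_l}$ has $\|\bx\|_\alpha\leq r$, and so
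\[
z(\ba)\,(a_1\cdots a_r)^{-1/\alpha}\leq P_G(\bx)\leq r^r\la(G)\leq
Ca_r^{j\kappa},
\]
which is (\ref{zar}).
\end{proof}

\section{\label{pf}Proofs}

\begin{proof}[Proof of Proposition \ref{prange}]
If $ex(\PP,n)=O(n^j)$, then $z(\ba)\leq Ca_r^j$. Together with
$z(\ba)\leq a_1\cdots a_r$, this gives (\ref{zar}) for every $\alpha$, proving
\emph{(ii)}.

Let $j<r$. Since $a_r^j/(a_1\cdots a_r)\geq a_{r-j}^{-(r-j)}$, Lemma
\ref{link}\emph{(ii)} implies (\ref{zar}) whenever $\kappa\leq\gamma/(r-j)$.
This proves \emph{(i)}. If $j=r-1$, then $r-1\leq\rho<r$, and the same argument
gives (\ref{zar}) for every $\kappa<r-\rho$. Conversely, (\ref{zar}) with
$a_1=\cdots=a_r=n$ gives $ex(\PP,n)\leq Cn^{r-\kappa}$, and so
$\kappa\leq r-\rho$. This proves \emph{(iii)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $j=r$, we let $\alpha$ range over $[1,\infty)$. If $j<r$, we let it range
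over $[1,\alpha_1]$; in this case we fix $\alpha_2\in(\alpha_1,\alpha^\ast)$
and, by Lemma \ref{order}, a constant $C_2\geq1$ such that
\begin{equation}
\lambda^{(\alpha_2)}(\PP,n)\leq C_2n^{j\kappa_2}\quad\text{for all }n.
\label{c2}
\end{equation}
Set $\Psi=\max\{\Lambda(T),\ca T^j\}$. By (\ref{el1}),
$\Psi\geq r!\,r^{-r}T^j$, so errors of size $o(T^j)$ are negligible. Fix
$\varepsilon\in(0,1/(2r))$. All lower bounds on $n$ below are independent of
$\alpha$.\medskip

\textbf{The lower bound.} Let $(H,U)$ be admissible and let
$\|\bu\|_1+\|\by\|_1\leq1$. The function $t\mapsto t^jP_H(\bu,\by/t)$ is a
polynomial of degree at most $r$, whose coefficients are nonnegative and have
sum at most $1$. So these functions are uniformly bounded and $r$-Lipschitz on
$[0,1]$. Their supremum is therefore approximated uniformly, within
$\varepsilon$, by the maximum of finitely many of them. Applying Proposition
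\ref{constr} to the corresponding templates, with $t=1/T$, we get for large $n$
\[
\la(\PP,n)\geq\Lambda(T)-2\varepsilon T^j.
\]

If $j=r$, the roots of a pure template are isolated. Then $\ca=c^{(1)}$ and
$\Psi=\Lambda(T)$, and the lower bound is proved.

Let $j<r$. In the definition of $\ca$ we may take $u_i=p_i^{1-\kappa}$ and
$\by=p_0^{1-\kappa}\by'$, where $(p_0,(p_i)_{i\in U})$ and $\by'$ are
probability vectors. With these vectors and the template fixed, $P_H(\bu,\by)$
is a nonnegative, nondecreasing, convex function of $\kappa\in[0,\kappa_2]$.
Its value at $\kappa_2$ is at most $C_2$, as we see from Proposition
\ref{constr} and (\ref{c2}) on letting $n\rightarrow\infty$. Hence
$\ca\leq C_2$, and all these functions are
$C_2/(\kappa_2-\kappa_1)$-Lipschitz on $[0,\kappa_1]$. Again finitely many
templates approximate the supremum uniformly, and Proposition \ref{constr} gives
$\la(\PP,n)\geq(\ca-2\varepsilon)T^j$ for large $n$.\medskip

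\textbf{The upper bound.} Choose $m$ with $(m)_r\geq(1-\varepsilon)m^r$. For
each $k$, let $\eta(k)$ be given by Lemma \ref{sample} with
$\delta=\varepsilon(k+2)^{-r}$. Put $s=\lceil1/\varepsilon\rceil$, and choose
integers $k_0<k_1<\cdots<k_s$ such that
\[
k_{i+1}\geq\frac4{\varepsilon\,\eta(k_i)},
\]
with $k_0$ large enough for Claim A below. Put $h=k_s+m$ and let $n\geq2h$.

Take $G\in\PP_n$ and a vector $\bx$ with $\|\bx\|_\alpha=1$ and
$P_G(\bx)=\lambda=\la(\PP,n)$. Label the vertices so that
$x_1\geq\cdots\geq x_n$. Some two consecutive terms $k<K$ of the sequence
$k_0,\ldots,k_s$ satisfy
\[
\sum_{k<i\leq K}x_i^\alpha\leq\varepsilon.
\]
Let $\bx'$ be obtained from $\bx$ by replacing these entries with zeros.
Lagrange multipliers, applied on the support of $\bx$, together with Euler's
identity give $x_i\,\partial P_G(\bx)/\partial x_i=r\lambda x_i^\alpha$ for all
$i$. This is valid for $\alpha=1$ as well. Consequently,
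\begin{equation}
P_G(\bx')\geq(1-r\varepsilon)\lambda. \label{gap}
\end{equation}

Put $U=\{1,\ldots,k\}$, and note that $x'_i\leq K^{-1/\alpha}$ for $i\notin U$.
Let $G_0$ consist of the edges of $G$ with at most $j$ vertices outside $U$,
and let $G_1$ consist of the remaining edges.\medskip

\textbf{Claim A} \emph{If $k_0$ is large enough, then
$P_{G_1}(\bx')\leq\varepsilon T^j$.}\medskip

If $j=r$, then $G_1$ has no edges. Let $j<r$, and put $p_i=(x'_i)^\alpha$. Then
$\|\bp\|_1\leq1$, and $p_i\leq1/K$ outside $U$. Each edge of $G_1$ is the union
of an $(r-j-1)$-set $f$ and an edge of the link of $f$ that avoids $U$. Apply
Lemma \ref{link}\emph{(i)} to the restriction of $\bp$ to $V(G)\setminus U$.
Since $\sum_f\bp^f\leq1$, we get $P_{G_1}(\bp)\leq CK^{-\gamma}$.

We now interpolate between $1$ and $\alpha_2$; compare the interpolation
between $\alpha$ and $\infty$ in \cite[Proposition 6]{Nik13}. The vector $\bp'$
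with entries $p_i^{1-\kappa_2}$ has $l^{\alpha_2}$ norm at most $1$. With
$\theta=\kappa/\kappa_2$ we have $x'_i=p_i^{1-\theta}(p'_i)^\theta$. H\"{o}lder's
inequality and (\ref{c2}) give
\[
P_{G_1}(\bx')\leq P_{G_1}(\bp)^{1-\theta}P_{G_1}(\bp')^\theta
\leq(CK^{-\gamma})^{1-\theta}\,C_2\,T^j.
\]
As $1-\theta\geq1-\kappa_1/\kappa_2>0$ and $K\geq k_0$, Claim A follows.\medskip

Let $M$ be the maximum of $P_H(\bu,T\by)$ over the admissible templates of
order at most $h$ and the vectors with
$\|\bu\|_\alpha^\alpha+\|\by\|_1^\alpha\leq1$.\medskip

\textbf{Claim B} \emph{We have
$(1-\varepsilon)P_{G_0}(\bx')\leq(1+\varepsilon)^rM+\varepsilon T^j$.}\medskip

Add $\varepsilon n^{-1/\alpha}$ to each entry of $\bx'$ outside $U$. Write the
new vector as $(\bu,\bv)$, where $\bu$ is its part on $U$; its $l^\alpha$ norm
is at most $1+\varepsilon$. Setting $Y=\|\bv\|_1$, we have
\[
\varepsilon T/2\leq Y\leq T\|\bv\|_\alpha,\qquad
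\|\bv\|_\infty\leq2K^{-1/\alpha}\leq2T/K.
\]
Thus the entries of the probability vector $\bv/Y$ are at most
$4/(\varepsilon K)\leq\eta(k)$. Use this distribution to form the random graph
of Lemma \ref{sample}, and let $H$ consist of those of its edges that are
mapped onto edges of $G_0$. Let all $m$ entries of $\by$ be equal to $Y/(mT)$.
Then $\|\by\|_1\leq\|\bv\|_\alpha$, and so
\[
\|\bu\|_\alpha^\alpha+\|\by\|_1^\alpha\leq(1+\varepsilon)^\alpha.
\]

Consider an edge $e$ of $G_0$ with $i$ vertices outside $U$. The expected
number of edges of $H$ mapped onto $e$ is $(m)_iY^{-i}\bv^{e\setminus U}$. In
the vector $(\bu,T\by)$ each of them has weight $\bu^{e\cap U}(Y/m)^i$. Since
$(m)_i/m^i\geq1-\varepsilon$, it follows that
\[
\E\,P_H(\bu,T\by)\geq(1-\varepsilon)P_{G_0}(\bu,\bv)
\geq(1-\varepsilon)P_{G_0}(\bx').
\]
If $(H,U)$ is admissible, then $P_H(\bu,T\by)\leq(1+\varepsilon)^rM$. The
opposite event has probability at most $\varepsilon(k+2)^{-r}$. Every edge of
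$H$ has at most $j$ free vertices, so even in that event
\[
P_H(\bu,T\by)\leq T^j(\|\bu\|_1+\|\by\|_1)^r\leq(k+2)^rT^j.
\]
This proves Claim B.\medskip

\textbf{Claim C} \emph{If $n$ is large enough, then
$M\leq(1+\varepsilon)\Psi+\varepsilon T^j$.}\medskip

Take a template and a vector attaining $M$. The template has at most $h-1$
roots, so H\"{o}lder's inequality gives $\|\bu\|_1+\|\by\|_1\leq h^\kappa$. If
$T\geq h^r/\varepsilon$, we separate the edges with exactly $j$ free vertices
from the others, and obtain
\[
M\leq\ca T^j+h^rT^{j-1}\leq\Psi+\varepsilon T^j.
\]
If $T<h^r/\varepsilon$, then $\kappa<\log(h^r/\varepsilon)/\log n$, and for
large $n$ we have $M\leq h^{r\kappa}\Lambda(T)\leq(1+\varepsilon)\Psi$. This
proves Claim C.\medskip

Inequality (\ref{gap}) and the three claims give
$\lambda\leq(1+O(\varepsilon))\Psi$, where the implied constant depends only on
$r$. This completes the proof of (\ref{form}).

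Finally, let $\pi>0$, so that $j=r$. We have seen that $\ca=c^{(1)}$ and
$\Psi=\Lambda(T)$, so (\ref{dense}) holds. By (\ref{el2}), $c^{(1)}\leq\pi$. On
the other hand, for fixed $\alpha>1$, the constant vector together with
(\ref{dense}) and (\ref{el1}) gives
\[
(\pi+o(1))T^r=r!\,ex(\PP,n)\,n^{-r/\alpha}\leq\la(\PP,n)=(c^{(1)}+o(1))T^r.
\]
Hence $\ca=\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fixed}]
For fixed $\alpha>1$ we have $T\rightarrow\infty$, so (\ref{el1}) gives
$\Lambda(T)\leq(\ca+o(1))T^j$. The limit now follows from Theorem \ref{main},
whose proof shows that $\ca$ is finite; it is positive by (\ref{el1}). The last
assertion is the second part of Lemma \ref{order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{window}]
For $t\in[0,1]$, let $g(t)$ be the supremum of the polynomials
$t^rP_H(\bu,\by/t)$ used in the lower bound above. Thus $g(t)=t^r\Lambda(1/t)$
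for $t>0$. The function $g$ is continuous and nondecreasing, with
$g(0)=c^{(1)}=\pi$ and $g(1)=\lambda^{(1)}(\PP)$. By (\ref{dense}), uniformly
in $\alpha\geq1$,
\[
\la(\PP,n)\,n^{r/\alpha-r}=g(n^{-\kappa})+o(1).
\]

Let $\|\by\|_1=\mu$ and $\|\bu\|_1\leq1-\mu$. We use (\ref{el2}) for the edges
without roots and the trivial bound for the others. By convexity of the $r$th
power,
\begin{align*}
P_H(t\bu,\by)&\leq\pi\mu^r+\bigl(t+(1-t)\mu\bigr)^r-\mu^r\\
&\leq t+(\pi-t)\mu^r\leq\max\{t,\pi\}.
\end{align*}
Hence $g(\pi)=\pi$. Define $\tau$ by $1/\tau=\max\{t\in[0,1]:g(t)=\pi\}$. Then
$1\leq\tau\leq1/\pi$, and $\tau=1$ exactly when $\PP$ is flat. Formula
(\ref{nik}) holds if and only if $\liminf\kappa\log n\geq\log\tau$. Here
$\kappa$ can be replaced with $\alpha_n-1$: we have $\kappa\leq\alpha_n-1$, and
$(\alpha_n-1-\kappa)\log n\rightarrow0$ along any subsequence on which
$\kappa\log n$ is bounded.

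Let $\PP^+$ consist of the $r$-graphs that belong to $\PP$ after the deletion
of at most one vertex. This property is hereditary and has density $\pi$. Since
$c^{(1)}=\pi$, there are admissible templates $(H,\varnothing)$ for $\PP$ and
probability vectors $\by$ with $P_H(\by)$ arbitrarily close to $\pi$. Replacing
$H$ with a blow-up, we can also make $\|\by\|_\infty$ arbitrarily small. Add a
root that forms an edge with every $r-1$ vertices of $H$. The new template is
admissible for $\PP^+$, so the function $g^+$ associated with $\PP^+$ satisfies
\[
g^+(t)\geq\pi\mu^r+rt(1-\mu)\mu^{r-1}\quad\text{for all }\mu\in[0,1].
\]
At $\mu=1$ the right side equals $\pi$, and its derivative in $\mu$ is
$r(\pi-t)$. Thus $g^+(t)>\pi$ for all $t>\pi$, and $\tau(\PP^+)=1/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $G\in\PP_n$, and let $\|\bx\|_\alpha=1$. By continuity we may assume that
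$x_1\geq\cdots\geq x_n>0$. Put $v_i=\min\{x_i,x_k\}$, and set
\[
X=\|\bv\|_1+(1/d-1)kx_k,\qquad Y=\|\bx-\bv\|_1.
\]
Apply (\ref{rand}) with $\bp=\bv/x_k$. As $G[R]\in\PP$, condition (\ref{hyp})
gives
\[
P_G(\bv)\leq d\|\bv\|_1^r+r(1-d)kx_k\|\bv\|_1^{r-1}\leq dX^r.
\]
Also,
\[
P_G(\bx)-P_G(\bv)\leq(\|\bv\|_1+Y)^r-\|\bv\|_1^r\leq(X+Y)^r-X^r.
\]
Adding these inequalities and comparing binomial expansions, we get
$P_G(\bx)\leq d(X+Y/d)^r$. Now (\ref{fin}) follows from H\"{o}lder's
inequality:
\[
X+\frac Yd=\frac1d\sum_{i\leq k}x_i+\sum_{i>k}x_i
\leq\bigl(kd^{-1/\kappa}+n-k\bigr)^\kappa.
\]

To prove sharpness, note that $\mathcal{Q}$ satisfies (\ref{hyp}) for all $m$,
with some constant $k_0$ in place of $k$. Let $\mathcal{Q}^{k}$ consist of the
$r$-graphs that belong to $\mathcal{Q}$ after the deletion of at most $k$
vertices. At most $k\binom m{r-1}$ of the $r$-subsets of an $m$-set meet $k$
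given vertices, so $\mathcal{Q}^k$ satisfies (\ref{hyp}) with $k+k_0$ in place
of $k$.

Take a member of $\mathcal{Q}_{n-k}$ with at least $d\binom{n-k}r$ edges, and
add $k$ vertices together with all $r$-sets meeting them. Give the old vertices
weight $1$, and the new ones weight $w=d^{-1/(\alpha-1)}$. Then
$w/d=w^\alpha=d^{-1/\kappa}$, and for fixed $k$ and $\alpha$ we find that
\begin{align*}
\la(\mathcal{Q}^k,n)&\geq
\frac{d\,(n-k)_r+rkw\,(n-k)_{r-1}}{(n-k+kw^\alpha)^{r/\alpha}}\\
&=d\Bigl(n+k\bigl(d^{-1/\kappa}-1\bigr)-\frac{r-1}{2\kappa}+o(1)\Bigr)^{r\kappa}.
\end{align*}
Since $k$ can be arbitrarily large, no smaller coefficient is possible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
We use the argument of Motzkin and Straus \cite{MoSt65}. Given an admissible
template, maximize $P_H(\bu,T\by)$ subject to $\|\bu\|_1+\|\by\|_1=1$, and take
a maximizer with smallest support. The form changes linearly when weight is
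moved between two nonadjacent vertices, so the support is a clique. If this
clique has $a$ roots and $b$ free vertices, then $b\leq q$ and $a\leq\omega_b$.
Conversely, the clique with $\omega_b$ roots and $b$ free vertices is
admissible, after adding an isolated free vertex if $b=0$.

It remains to find the maximum for a clique. By the Cauchy--Schwarz inequality,
the roots should have equal weights, and so should the free vertices. This
settles the cases $a=0$ and $b=0$. Otherwise we must maximize
\[
A(1-\mu)^2+2T\mu(1-\mu)+BT^2\mu^2,\qquad0\leq\mu\leq1.
\]
If $BT\geq1$, then $A\leq T\leq BT^2$, and the maximum is $BT^2$. If $BT<1$,
then $T$ exceeds both $A$ and $BT^2$, so the maximum is interior, and it equals
$(T^2-ABT^2)/(2T-A-BT^2)$.

Suppose now that $j=1$. In a pure template each free vertex is adjacent to at
most $s$ roots. Hence
\[
P_H(\bu,\by)\leq2s^\kappa\|\bu\|_\alpha\|\by\|_1\leq2^{1-2/\alpha}s^\kappa.
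\]
Equality is attained by one free vertex joined to $s$ roots.
\end{proof}

\begin{proof}[Proof of Corollary \ref{box}]
The forbidden graph is $r$-partite and has $s\geq2$ disjoint edges, so $j=r-1$.
By Erd\H{o}s's theorem and Proposition \ref{prange}\emph{(iii)},
$\alpha^\ast\geq s^{r-1}/(s^{r-1}-1)$. In a pure template, any $r-1$ free
vertices form an edge with at most $s-1$ roots. Therefore
\[
P_H(\bu,\by)\leq r(s-1)^\kappa\|\bu\|_\alpha\|\by\|_1^{r-1}
\leq r(s-1)^\kappa\Bigl(\frac{(r-1)^{r-1}}{r^r}\Bigr)^{1/\alpha}.
\]
To approach this bound, take $s-1$ roots and a growing number of free vertices,
and let the edges be all $r$-sets with exactly one root. These templates are
admissible, because their blow-ups have no $s$ disjoint edges. Now apply
Corollary \ref{fixed}.
\end{proof}

\section{\label{CR}Concluding remarks}

Theorem \ref{main} covers every fixed $\alpha$ when $ex(\PP,n)=O(n^j)$, and in
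particular when $\pi(\PP)>0$. If $\alpha^\ast(\PP)$ is finite, we have not
found the asymptotics for $\alpha\geq\alpha^\ast(\PP)$. Since
$\la(G)\rightarrow r!\,e(G)$ as $\alpha\rightarrow\infty$, a formula uniform in
that range would give the asymptotics of all degenerate Tur\'{a}n numbers. The
endpoint may be more accessible.\medskip

\textbf{Problem 1} \emph{For which hereditary properties does the limit formula
of Corollary \ref{fixed} hold at $\alpha=\alpha^\ast(\PP)$?}\medskip

For $r\geq3$, an evaluation of $\Lambda$ as explicit as Theorem \ref{graphs}
would determine all Tur\'{a}n densities. One can still ask about its shape.
For $2$-graphs it is piecewise rational, with finitely many pieces.\medskip

\textbf{Problem 2} \emph{Is there a property of $3$-graphs, defined by finitely
many forbidden subgraphs, for which $\Lambda(\PP,T)$ fails to be differentiable
at infinitely many points?}

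\end{document}
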